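\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\O{\mathcal{O}}
\def\H{\mathcal{H}}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Galois coverings by Mumford curves]{Galois coverings of the projective line by Mumford curves in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for a Galois covering of the projective line, with an arbitrary finite Galois group, to be a Mumford curve in characteristic $p>0$. For $p$-groups and for cyclic groups of any order, the condition reduces to explicit inequalities. The case of degree $p$ is due to Mikami.
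\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field of characteristic $p>0$, complete for a nontrivial non-archimedean absolute value. A smooth connected projective curve over $K$ is a \emph{Mumford curve} if it has a uniformization $\Omega/\Gamma$, where $\Gamma\subset\PGL_2(K)$ is a Schottky group with domain of discontinuity $\Omega\subset\P^1$. We allow $\Gamma$ to be trivial or cyclic, so $\P^1$ and the Tate curves are included. A curve over a complete discretely valued field becomes a Mumford curve over the completed algebraic closure if and only if it does so over a finite extension.

Van Steen \cite{Ste} proved that a cyclic covering of $\P^1$ of degree $p$ by a Mumford curve has an equation
\begin{equation}\label{AS}
y^p-y=\sum_{i=1}^r\frac{\lambda_i}{x-a_i}\qquad(\lambda_i\neq0,\ a_i\text{ distinct}).
\end{equation}
Mikami \cite[Theorem 1.1]{Mik} proved that such a curve, of genus $\geq2$, is a Mumford curve if and only if $|\lambda_i\lambda_j|<|a_i-a_j|^2$ for all $i\neq j$. In this paper, we extend this criterion to all Galois coverings.

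Let $\varphi\colon X\to\P^1$ be a Galois covering with group $G$ and branch locus $B\subset K$, where $\#B\geq2$. The criterion uses two kinds of data.

The first is local. Let $L_a/K((x-a))$ be the completion of $\varphi$ at $a\in B$. We call $L_a$ \emph{weakly ramified} if its second ramification group is trivial. Then $L_a$ is given by equations
\begin{equation}\label{local}
u^{m_a}=(x-a)^{-1},\qquad y_\lambda^p-y_\lambda=\lambda u\quad(\lambda\in V_a),
\end{equation}
where $p\nmid m_a$ and $V_a\subset K$ is a finite subgroup stable under the $m_a$-th roots of unity. We call $a$ \emph{wild} if $V_a\neq0$. In this case we put
$$\Lambda_a:=\max_{\lambda\in V_a}|\lambda|,\qquad q_a:=[V_a:\{\lambda\in V_a\mid|\lambda|<\Lambda_a\}].$$
Given a point $a'\in\P^1(K)\setminus\{a\}$, we define on the Berkovich line
$$t_a:=\frac1{x-a}-\frac1{a'-a},\qquad
\theta_a:=\Lambda_a\,|t_a|^{1/m_a-1}\diam_{t_a},\qquad W_a:=\{\theta_a\geq1\}.$$
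Here $\diam_t$ is the diameter in the coordinate $t$, and $\theta_a(a):=\infty$, $\theta_a(a'):=0$.

The second is the tame monodromy along the tree $\Sigma$ spanned by $B$. A \emph{weight} is a locally constant function on the complement of a finite set in $\Sigma$, whose values are positive integers prime to $p$. It assigns a number to each direction along $\Sigma$, and all other directions get weight $1$. The weight $e_\varphi$ of $\varphi$ sends $\xi$ to the prime-to-$p$ part of the order of the decomposition group $G_\xi$.

We call a weight \emph{admissible} if the direction at each $a\in B$ has weight $m_a$, and the points $a'$ can be chosen so that the following hold.
\begin{itemize}
\item[(A1)] The sets $W_a$ are pairwise disjoint.
\item[(A2)] At a point with $\theta_a>1$, the directions along $[a,a']$ have weight $m_a$ and the others have weight $1$.
\item[(A3)] At a point with $\theta_a=1$, let $m$ be the weight of the direction towards $a$. At most one other direction has weight $>1$. Let $n$ be its weight, or $n=1$ if there is none. Then either $n=m$, or $(q_a,m,n)$ has one of the forms
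\begin{equation}\label{wildlist}
(q,q-1,q+1),\quad\bigl(q,\tfrac{q-1}2,\tfrac{q+1}2\bigr),\quad(2,1,n)\ (n\geq3),\quad(3,2,5).
\end{equation}
\item[(A4)] At a point outside $B\cup\bigcup_aW_a$, the weights $>1$, if there are any, form one of the lists
\begin{equation}\label{tamelist}
(n,n),\quad(2,2,n),\quad(2,3,3),\quad(2,3,4),\quad(2,3,5).
\end{equation}
\end{itemize}

We can now state our main result.

\begin{thm}\label{main}
The curve $X$ is a Mumford curve if and only if the following conditions hold:
\begin{itemize}
\item[(i)] $L_a$ is weakly ramified for every $a\in B$;
\item[(ii)] the weight $e_\varphi$ is admissible;
\item[(iii)] for all but finitely many $\xi\in\Sigma$, the Sylow $p$-subgroup of $G_\xi$ is elementary abelian.
\end{itemize}
Condition {\rm(iii)} can be omitted if every composition factor of $G$ has elementary abelian Sylow $p$-subgroups, for example if $G$ is solvable or $p^2\nmid\#G$.
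\end{thm}

Condition (iii) cannot be omitted for all $G$. We give an example with $p=2$ in Section \ref{example}; we have not constructed one for odd $p$. The proof of Theorem \ref{main} also determines which local data occur.

\begin{thm}\label{existence}
Let nontrivial weakly ramified Galois extensions $L_a/K((x-a))$, $a\in B$, be given. Every weight admissible for them is the weight of a Galois covering of $\P^1$ by a Mumford curve with branch locus $B$ and completions $L_a$.
\end{thm}

We prove both theorems with any Mumford curve in place of $\P^1$ (Theorem \ref{general}). Each of the next two special cases contains Mikami's theorem.

\begin{cor}\label{pgroup}
Let $G$ be a $p$-group. Then $X$ is a Mumford curve if and only if every $L_a$ is weakly ramified and $\Lambda_a\Lambda_b<|a-b|^2$ for all distinct $a,b\in B$.
\end{cor}

\begin{cor}\label{cyclic}
Let $G$ be cyclic of order $p^\nu m$, where $p\nmid m$. If $\nu\geq2$, then $X$ is not a Mumford curve. If $\nu\leq1$, write $X$ as
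$$y^p-y=f(x),\qquad z^m=\prod_j(x-b_j)^{n_j}\quad\bigl(b_j\text{ distinct},\ m\nmid n_j,\ m\mid\textstyle\sum_j n_j\bigr),$$
omitting the first equation if $\nu=0$. Then $X$ is a Mumford curve if and only if $f$ can be taken to be $\sum_i\lambda_i/(x-a_i)$, and the $b_j$ can be grouped into pairs with exponents adding up to $0$ modulo $m$, so that
\begin{gather*}
|\lambda_i\lambda_k|<|a_i-a_k|^2,\qquad|\lambda_i|\,|b-b'|<|a_i-b|\,|a_i-b'|,\\
|b-b'|\,|c-c'|<|b-c|\,|b'-c'|
\end{gather*}
for all $i\neq k$, all pairs $\{b,b'\}$, and all other pairs $\{c,c'\}$.
\end{cor}

Finally, we identify the finite extension left unspecified in Mikami's theorem.

\begin{thm}\label{field}
Let $K_0$ be a complete discretely valued field of characteristic $p$, and let $X$ be a curve \eqref{AS} of genus $\geq2$ with $a_i,\lambda_i\in K_0$. Then $X$ is a Mumford curve over $K_0$ itself if and only if $|\lambda_i\lambda_j|<|a_i-a_j|^2$ for all $i\neq j$ and, for every $i$, the equation
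$$y^p-y=c_i,\qquad c_i:=\sum_{j\neq i}\frac{\lambda_j}{a_i-a_j},$$
has a root in $K_0$.
\end{thm}

In characteristic zero, branch loci of cyclic coverings by Mumford curves were studied by Bradley \cite{Bra} and Yelton \cite{Yel}. As noted in \cite{Mik}, Bradley's method applies to the case $\nu=0$ of Corollary \ref{cyclic}. The curves $(x^q-x)(y^q-y)=\lambda$ were treated by Cornelissen, Kato and Kontogeorgis \cite{CKK,CKK2}. The discontinuous groups attached to Galois coverings by Mumford curves are described as amalgams in \cite{CKK,Kat,VP}, where the lists \eqref{wildlist} and \eqref{tamelist} already appear. Those descriptions start from the discontinuous group, while Theorem \ref{main} starts from the covering. Our proof of necessity uses the fixed loci of torsion elements, called mirrors in \cite{CKK,Mik}. Our proof of sufficiency combines standard analytic patching with a maximum principle modelled on Dwork's transfer theorem (see \cite{Ked}).

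Sections \ref{basic} and \ref{facts} contain preliminaries. We prove sufficiency and Theorem \ref{existence} in Section \ref{if}, and necessity in Section \ref{onlyif}. The corollaries are proved in Section \ref{cors}, and Theorem \ref{field} in Section \ref{descent}.

\section{Basic properties of Mumford curves and their coverings}\label{basic}

We identify curves with their Berkovich analytifications. For the facts below, see \cite[Chapters 3--4]{Ber}, \cite{BPR} and \cite{GP}. We write $\H(\xi)$ for the completed residue field at $\xi$, and $\wp(y):=y^p-y$. Constants and functions of supremum norm $<1$ lie in the image of $\wp$.

A curve is a Mumford curve if and only if the residue curves at all its points of type $2$ are rational. So a curve covered by a Mumford curve is a Mumford curve. The same is true of a curve locally isomorphic to open subsets of $\P^1$. For a Mumford curve $Y$, the map $\Omega\to Y$ is the universal topological covering, and automorphisms of $Y$ lift to $\PGL_2(K)$. Isomorphisms of open subsets of curves preserve the lengths of paths.

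A \emph{skeleton} of $Y$ is a finite subgraph, with at least one edge and with vertices of type $1$ or $2$, whose complement is a disjoint union of open discs. The curve retracts onto it. The preimage of an open edge under the retraction is an open annulus or a punctured disc, which we call the \emph{annulus of the edge}. After subdividing, the preimage $U_\xi$ of the open star of a vertex $\xi$ lifts to $\Omega$. There it is the complement in $\P^1$ of one closed disc or point for each edge at $\xi$.

Let $X\to Y$ be a Galois covering with group $G$, and let $\eta$ lie above $\xi$. The decomposition group $G_\xi$ is the stabilizer of $\eta$, defined up to conjugacy. It equals $\Gal(\H(\eta)/\H(\xi))$ unless $\xi$ is a branch point. The map $X/G_\xi\to Y$ is a local isomorphism at the image of $\eta$. By simultaneous semistable reduction \cite[Section 5]{ABBR}, any skeleton of $Y$ has a subdivision with the following property.
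\begin{itemize}
\item[(S)] Above the annulus $A$ of each edge, every component $A'$ is an annulus or a punctured disc. Its Galois group over $A$ is $G_\xi$, for any $\xi$ in the open edge.
\end{itemize}
Let $e$ be the prime-to-$p$ part of $\#G_\xi$. A coordinate $z$ of $A$ has the form $cs^{\#G_\xi}(1+h)$ with $|h|<1$ in a coordinate $s$ of $A'$. Hence $A'$ is a covering of $p$-power degree of the \emph{Kummer covering} $A(z^{1/e})$, which is independent of $z$.

We also need the finite subgroups of $\PGL_2(K)$. A nontrivial element of order prime to $p$ is conjugate to $w\mapsto\zeta w$. Its fixed locus in the Berkovich line is a line, called its \emph{axis}. A nontrivial finite $p$-subgroup is conjugate to a group of translations. So it is elementary abelian and has a unique fixed point in $\P^1(K)$.

\begin{thm}[{Dickson; see \cite{VM}, \cite[Section 1]{VP}}]\label{Dickson}
Let $k$ be an algebraically closed field of characteristic $p$, and let $F\subset\PGL_2(k)$ be a nontrivial finite group.
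\begin{enumerate}
\item If $p\nmid\#F$, the branch indices of $\P^1\to\P^1/F$ form one of the lists \eqref{tamelist}.
\item If $p\mid\#F$ and $F$ has no nontrivial normal $p$-subgroup, there are exactly two branch points. Their inertia groups have orders $qm$ and $n$, where $q$ is a power of $p$, $p\nmid mn$, and $(q,m,n)$ is in \eqref{wildlist}.
\end{enumerate}
All lists in {\rm(1)} with entries prime to $p$, and all triples in {\rm(2)}, occur over $\overline{\F}_p$.
\end{thm}

The groups in (2) are $\PGL_2(\F_q)$, $\PSL_2(\F_q)$, dihedral groups for $p=2$, and $A_5$ for $p=3$.

\begin{lem}\label{glue}
Let a projective curve $Y$ be covered by finitely many connected open sets $U_i$, no three of which meet. Let $U_i'\to U_i$ be connected finite Galois coverings. Assume that, over each component $A$ of $U_i\cap U_j$, the components of $U_i'$ and of $U_j'$ are isomorphic as coverings of $A$. Then $Y$ has a connected Galois covering whose restriction to each $U_i$ is a disjoint union of copies of $U_i'$.
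\end{lem}
\begin{proof}
Take disjoint unions of copies of the $U_i'$ having a common degree. They are isomorphic over the intersections, so they glue to a finite covering $X'\to Y$, which is algebraic by GAGA. As $U_i'$ is Galois, every normalized fibre power of $X'$ is a union of copies of $U_i'$ over $U_i$. The Galois closure of a component of $X'$ is a component of such a power.
\end{proof}

\section{Some facts about weakly ramified coverings}\label{facts}

Let $L/K((s))$ be a weakly ramified Galois extension. Its wild inertia group is elementary abelian, with fixed field $K((s^{1/m}))$. Every subextension of degree $p$ over this field has ramification break $1$ \cite[Chapter IV]{Ser}, so it is given by $\wp(y)=\lambda s^{-1/m}$. This proves \eqref{local}. The pair $(m,V)$ is unchanged if $s$ is multiplied by a power series with constant term $1$.

Fix such a pair with $V\neq0$, and define $\Lambda$ and $q$ as in the introduction. The \emph{standard covering} of type $(m,V)$ of the $t$-line is defined by $u^m=t$ and $\wp(y_\lambda)=\lambda u$ for $\lambda\in V$. We put $\theta:=\Lambda|t|^{1/m-1}\diam_t$.

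\begin{lem}\label{standard}\
\begin{enumerate}
\item The standard covering is a projective line, with a coordinate $w$ in which $t$ is a polynomial. Its Galois group is $\{w\mapsto\zeta w+c\mid\zeta^m=1,\ c\in E\}$ for a finite subgroup $E\subset K$. Conversely, the quotient by any such group with $E\neq0$ is a standard covering, with $t$ any nonzero multiple of $\prod_{c\in E}(w-c)^m$.
\item The covering $\wp(y)=\lambda u$ of the $u$-line splits exactly where $|\lambda|\theta<\Lambda$. The standard covering has weight $m$ along $[0,\infty]$ and weight $1$ in all other directions.
\item Put $\delta:=\min\{|c|\mid0\neq c\in E\}$, and let $\eta$ be a point of the $w$-line. Then
$$E_\eta\neq0\iff\diam_w(\eta)\geq\delta\iff\theta(\eta)\geq1.$$
Moreover, $\diam_w(\eta)=\delta$ if and only if $\theta(\eta)=1$, and then $\#E_\eta=q$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The covering of the $u$-line is ramified only at $\infty$, where it is totally ramified with different exponent $2(\#V-1)$. So it has genus $0$. The Galois group fixes the point above $\infty$, and hence acts by affine maps.

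Conversely, put $u=\prod_{c\in E}(w-c)$, and let $E'\subset E$ have index $p$. A multiple $y$ of the additive polynomial $\prod_{c\in E'}(w-c)$ maps $E$ onto $\F_p$. Then $\wp(y)$ has degree $\#E$ and vanishes on $E$, so it is a multiple of $u$.

(2) The map $u\mapsto u^m$ is totally non-split along $[0,\infty]$ and splits elsewhere. It satisfies $\diam_t=|u|^{m-1}\diam_u$, so $\theta=\Lambda\diam_u$. The translation $y\mapsto y+1$ fixes exactly the points of diameter $\geq1$. Finally, $\wp$ changes a diameter $d$ to $\max(d,d^p)$.

(3) The first equivalence is clear. The group $V$ is dual to $E$, and by (2) the annihilator of $E_\eta$ is $\{\lambda\mid|\lambda|\theta(\eta)<\Lambda\}$. It remains to note that $\diam_u$ is a strictly increasing function of $\diam_w$, because $u$ is an additive polynomial in $w$ up to a constant.
\end{proof}

We now allow any Mumford curve $Y=\Omega/\Gamma$ as the base. Let $B\subset Y(K)$ be finite, and let $\Sigma$ be a skeleton whose points of type $1$ are those of $B$. Choose a coordinate $x$ on $\P^1\supset\Omega$ which is finite on the preimage $\widetilde B$ of $B$. Local extensions at $B$ give extensions $L_a/K((x-a))$ for $a\in\widetilde B$. We call a weight on $\Sigma$ \emph{admissible} if its pullback satisfies the definition in the introduction on $\Omega$, with $\widetilde B$ in place of $B$.

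The function $\theta_a$ has the following metric description.
\begin{itemize}
\item[(M)] On $[a,a']$ near $a$ we have $\theta_a=\Lambda_a|x-a|^{-1/m_a}$. Along any path leaving $a$, the function $\log\theta_a$ has slope $-1/m_a$ on $[a,a']$ and slope $-1$ off it.
\end{itemize}
The first expression is independent of the coordinate. So, under (A2), the set $W_a$ and the function $\theta_a|_{W_a}$ depend only on $L_a$ and the weight. In particular $\gamma W_a=W_{\gamma a}$ for $\gamma\in\Gamma$, and by (A1) each $W_a$ maps injectively to $Y$.

\begin{thm}\label{general}
Theorems \ref{main} and \ref{existence} hold for Galois coverings of $Y$ with branch locus $B$.
\end{thm}

Since the base of a covering by a Mumford curve is a Mumford curve, this treats all Galois coverings of curves. In the next two sections we work in this generality.

\section{Proof of Theorem \ref{main} (part 1)}\label{if}

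In this section, we show that the conditions are sufficient. We first construct one covering with the given data, which proves Theorem \ref{existence}. We then compare it with $\varphi$.

\begin{prop}\label{model}
Let $e$ be a weight admissible for nontrivial weakly ramified extensions $L_a$, $a\in B$. There is a Galois covering $\varphi_0\colon X_0\to Y$ by a Mumford curve, with branch locus $B$, completions $L_a$ and weight $e$, such that $\varphi_0^{-1}(\Sigma)$ is a skeleton of $X_0$.
\end{prop}
\begin{proof}
Choose one lift $a\in\widetilde B$ of each wild point, and identify $W_a$ with its image in $Y$. Subdivide $\Sigma$ so that it has no loops, no multiple edges and no edge joining two points of $B$. Include among the vertices the points of $\Sigma$ with $\theta_a=1$; they are finite in number and of type $2$. By (A2) and (A4), the weight is then constant on each edge. We also make the edges at a point with $\theta_a=1$ so short that
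\begin{equation}\label{short}
|\lambda|\,\theta_a<\Lambda_a\quad\text{on them, for all }\lambda\in V_a\text{ with }|\lambda|<\Lambda_a.
\end{equation}

Suppose $m_a>1$. By (A3), an edge of weight $>1$ leaves $W_a$ at the point of $[a,a']$ where $\theta_a=1$. We change $a'$ so that $[a,a']$ contains this edge. By (M), this changes neither $W_a$ nor $\theta_a|_{W_a}$.

For each vertex $\xi$ we define a Galois covering of $U_\xi\subset\P^1$ with the following property.
\begin{itemize}
\item[($*$)] Over the annulus of an edge contained in $W_a$, its components are those of the standard covering of type $(m_a,V_a)$ of the $t_a$-line. Over the annulus of any other edge, they are Kummer coverings of degree equal to the weight.
\end{itemize}
We shall use coverings of $\P^1$ defined over $\overline{\F}_p\subset K$. Over a residue disc, the components of such a covering depend only on the completion of its reduction at the corresponding point. So they are trivial if that point is unramified, Kummer if it is tame, and standard if it is weakly ramified.

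\emph{Case 1: $\xi$ lies in no $W_a$.} If $\xi\in B$, take the cyclic covering of degree $m_\xi$ of the disc $U_\xi$ branched at $\xi$. If all weights at $\xi$ are $1$, take the trivial covering. Otherwise, by (A4) and Theorem \ref{Dickson}, the weights $>1$ at $\xi$ are the branch indices of a tame covering $\P^1\to\P^1/F$ over $\overline{\F}_p$. There are at most three of them. So we can identify $\P^1/F$ with the line containing $U_\xi$ in such a way that $\xi$ is the Gauss point and each edge of weight $>1$ lies on the path from $\xi$ to the matching branch point. We restrict this covering to $U_\xi$.

\emph{Case 2: $\theta_a(\xi)>1$, or $\theta_a(\xi)=1$ and $n=m$ in {\rm(A3)}.} Take the standard covering of the $t_a$-line. It satisfies ($*$) by Lemma \ref{standard} (2).

\emph{Case 3: $\theta_a(\xi)=1$ and $(q,m,n)$, with $q=q_a$, is in \eqref{wildlist}.} Let $\P^1\to\P^1/F$ be the corresponding covering over $\overline{\F}_p$. Choose a coordinate $j$ on $\P^1/F$ with the wild branch point at $\infty$ and the tame one at $0$. The covering is weakly ramified at $\infty$ by Lemma \ref{standard} (1). For each triple in \eqref{wildlist}, the $m$-th roots of unity generate $\F_q$. So, after scaling $j$, the completion at $\infty$ has type $(m,\F_q)$.

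For the same reason, and because $m\in\{1,m_a\}$, the group $V_a$ is an $\F_q$-vector space. Pick $\lambda\in V_a$ with $|\lambda|=\Lambda_a$. Then
$$V_a=\F_q\lambda\oplus\{\lambda'\in V_a\mid|\lambda'|<\Lambda_a\}.$$
We embed $U_\xi$ in the $j$-line as follows.
\begin{itemize}
\item If $m>1$, then $\xi\in[a,a']$ and $m=m_a$. We put $j=\lambda^mt_a$.
\item If $m=1$, a branch $u$ of $t_a^{1/m_a}$ is a coordinate on a domain containing $U_\xi$. This domain is $\P^1\setminus\{a\}$ if $m_a=1$, and a component of $\P^1\setminus[a,a']$ otherwise. We put $j=\lambda(u-u(c))$, where $c$ is a point of type $1$ such that $[\xi,c]$ contains the edge of weight $n$.
\end{itemize}
In both cases $\xi$ becomes the Gauss point, the edge towards $a$ lies on $[\xi,\infty]$, and the edge of weight $n$ lies on $[\xi,0]$. We pull back the covering with group $F$. Over the edge towards $a$, its components are obtained by adjoining $u=t_a^{1/m_a}$ and $\wp^{-1}(\F_q\lambda u)$. By \eqref{short} and Lemma \ref{standard} (2), they are the components of the standard covering of type $(m_a,V_a)$. Hence ($*$) holds.

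By ($*$), Lemma \ref{glue} applies to components of these coverings. It gives a covering $\varphi_0$ with the required branch locus, completions and weight. The curve $X_0$ is locally an open subset of $\P^1$, so it is a Mumford curve. Over a component $D$ of $Y\setminus\Sigma$, the covering is a union of restrictions of polynomial maps whose pole does not lie above $D$. So $\varphi_0^{-1}(D)$ is a disjoint union of open discs.
\end{proof}

\begin{prop}\label{etale}
Let $\psi\colon Z'\to Z$ be an \'etale Galois covering of a Mumford curve, and let $\Delta$ be a skeleton of $Z$. Assume that the decomposition groups $G_\xi$ are elementary abelian $p$-groups for all but finitely many $\xi\in\Delta$. Then $\psi$ splits completely over a neighbourhood of every point. In particular, $Z'$ is a Mumford curve and $\psi^{-1}(\Delta)$ is a skeleton.
\end{prop}
\begin{proof}
After shortening and subdividing edges, we may assume that all vertices have type $2$ and that (S) holds.

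\emph{Step 1.} For $\xi$ in an open edge, a character $\chi\colon G_\xi\to\F_p$ is a class in $\H(\xi)/\wp\H(\xi)$. Put
$$\beta(\xi):=\max_\chi\ \inf_{f\in\chi}\ \log\max(1,|f(\xi)|).$$
Let $A\ni\xi$ be a closed subannulus of the annulus of the edge, with coordinate $z$, and put $d=|z(\xi)|$. On $A$, each $\chi$ is represented by a Laurent polynomial $f=f_\chi$ whose exponents are prime to $p$. At $\xi$ we then have $|f'|=|f|/d$.

This representative attains the infimum. Indeed, if $|f|>1$ and $|f+\wp(h)|<|f|$, then $|h|^p=|f|$ and $|f+h^p|<|f|$. Differentiating gives $|f'|<|f|/d$, a contradiction. Hence $\beta=\max_\chi\log\max(1,|f_\chi|)$ along $A$. So $\beta$ is convex and piecewise linear on each open edge, and its slopes are nonzero integers where $\beta>0$.

\emph{Step 2.} Let $\xi_0$ be a vertex and $\varepsilon$ an edge at $\xi_0$. Choose a coordinate $z$ on $\P^1\supset U_{\xi_0}$ such that $\xi_0$ is the Gauss point and $\varepsilon\subset[\xi_0,\infty]$. The other edges at $\xi_0$ lie on paths $[\xi_0,c_i]$ with $c_1,\dots,c_l\in K$. For small positive $s\in\log|K^\times|$, consider the affinoid
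$$U:=\{|z|\leq\exp(s),\ |z-c_i|\geq\exp(-s)\text{ for all }i\},\qquad U':=\psi^{-1}(U).$$
Since $\psi$ is \'etale, the Taylor expansion $h(z+T)=\sum_n(\partial_nh)T^n$ extends uniquely to a ring homomorphism $\O(U')\to\O(U')[[T]]$, compatibly with restriction. Fix finitely many generators $h_j$ of the $\O(U)$-module $\O(U')$. For $\eta\in U'$, put
$$\rho(\eta):=\max_j\ \limsup_{n\to\infty}\tfrac1n\log|\partial_nh_j(\eta)|.$$
Let $\xi=\psi(\eta)$ lie on an open edge, and put $d=\diam_z(\xi)$. We claim that
\begin{equation}\label{radius}
\rho(\eta)\leq\beta(\xi)-\log d,\quad\text{with equality if }\beta(\xi)>0.
\end{equation}

Put $R=d\exp(-\beta(\xi))$. Take $A\subset U$ as in Step 1, with coordinate $z$ or $z-c_i$, and let $A'$ be the component above $A$ containing $\eta$. The algebra $\O(A')$ is generated over $\O(A)$ by elements $y_\chi$ with $\wp(y_\chi)=f_\chi$. We have
$$y_\chi(z+T)-y_\chi=-\sum_{k\geq0}\bigl(f_\chi(z+T)-f_\chi\bigr)^{p^k}.$$
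Every $f\in\O(A)$ satisfies $|\partial_nf(\xi)|\leq|f(\xi)|d^{-n}$. So the Taylor series at $\eta$ of all elements of $\O(A')$ converge for $|T|<R$. This is the inequality in \eqref{radius}.

Suppose $\beta(\xi)>0$, and choose $\chi$ with $|f_\chi(\xi)|=\exp\beta(\xi)$. In the sum
$$\partial_{p^k}y_\chi=-\sum_{i=0}^k(\partial_{p^{k-i}}f_\chi)^{p^i},$$
the last term has absolute value $R^{-p^k}$ at $\eta$, and the others are smaller. So the series of $y_\chi$ has radius exactly $R<d$. Since the $h_j$ generate $\O(A')$ over $\O(A)$, the series of some $h_j$ has radius $R$. This proves \eqref{radius}.

\emph{Step 3.} Put $g=\prod_i(z-c_i)$. The Shilov boundary of $U'$ is the finite set above the $l+1$ boundary points of $U$. Apply the maximum principle to the functions $g^n(\partial_nh_j)^{l+1}$. It shows that $\rho+\frac1{l+1}\log|g|$ attains its maximum on this finite set.

Let $\beta_s$ be the maximum of $\beta$ on the boundary of $U$. By \eqref{radius}, the function $\rho+\frac1{l+1}\log|g|$ is at most $\beta_s-s+\frac{ls}{l+1}$ above the outer boundary point. It is at most $\beta_s+s-\frac s{l+1}$ above the others. Now let $\xi$ tend to $\xi_0$ along $\varepsilon$. The equality in \eqref{radius} gives
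\begin{equation}\label{max}
\limsup_{\xi\to\xi_0,\ \xi\in\varepsilon}\beta(\xi)\leq\beta_s+\frac l{l+1}\,s.
\end{equation}

In particular, $M:=\sup\beta$ is finite. Suppose $M>0$. By convexity, $M$ is the limit of $\beta$ at an end $\xi_0$ of some edge $\varepsilon$. On each edge at $\xi_0$, either the limit of $\beta$ is smaller than $M$, or $\beta$ leaves the value $M$ with slope $\leq-1$ by Step 1. So $\beta_s\leq M-s$ for small $s$. This contradicts \eqref{max}. Hence $\beta=0$.

\emph{Step 4.} The Laurent polynomials $f_\chi$ have no constant term, and now $|f_\chi|\leq1$ on $A$. So $|f_\chi|<1$ at the interior points of the segment $A\cap\Delta$, and every $\chi$ is trivial. Thus $\psi$ is trivial over the annulus of every edge. Its restriction to $U_{\xi_0}$ therefore extends, by trivial coverings of discs, to a finite \'etale covering of $\P^1$. Such a covering is trivial.
\end{proof}

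Now assume that $\varphi\colon X\to Y$ satisfies (i) and (ii). Let $X_0$ be given by Proposition \ref{model} for the completions and the weight of $\varphi$. Let $X_1$ be the curve whose function field is the compositum of those of $X$ and $X_0$. Since the completions agree, $X_1\to X_0$ is \'etale. Its Galois group $G_1$ is a normal subgroup of $G$.

For all but finitely many $\xi\in\Sigma$, both $X$ and $X_0$ induce extensions of $p$-power degree of the same Kummer extension of $\H(\xi)$, because their weights agree. So the decomposition groups of $X_1\to X_0$ above $\xi$ lie in the Sylow $p$-subgroup of $G_\xi$.

If (iii) holds, we apply Proposition \ref{etale} to $X_1\to X_0$ and the skeleton $\varphi_0^{-1}(\Sigma)$. Suppose instead that the composition factors of $G$ have elementary abelian Sylow $p$-subgroups. Then so do those of $G_1$, and we apply Proposition \ref{etale} successively to the steps of a composition series of $G_1$. In both cases $X_1$ is a Mumford curve, and hence so is $X$.

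\section{Proof of Theorem \ref{main} (part 2)}\label{onlyif}

In this section, we assume that $X=\Omega'/\Gamma'$ is a Mumford curve and prove (i)--(iii).

Lift $\varphi$ to a surjection $\pi\colon\Omega'\to\Omega$. The lifts to $\Omega'$ of the elements of $G$ form a subgroup of $\PGL_2(K)$ with a homomorphism to the free group $\Gamma$. Let $N$ be the kernel. It contains all torsion elements, and $\Omega=\Omega'/N$. The stabilizers $N_\eta$, $\eta\in\Omega'$, are isomorphic to the decomposition groups of $\varphi$. They are finite subgroups of $\PGL_2(K)$, which gives (iii). The inertia groups are conjugate to groups of affine maps, which gives (i) by Lemma \ref{standard} (1).

For every direction in $\Omega$, let its \emph{full weight} be the prime-to-$p$ part of the order of the stabilizer of a direction above it. Along $\Sigma$ this is $e_\varphi$, and at $a\in\widetilde B$ it is $m_a$. We prove (A1)--(A4) for the full weight, and then show that it equals $1$ off $\Sigma$.

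\begin{lem}\label{ordinary}
The fixed point in $\P^1(K)$ of an element $\sigma\in N$ of order $p$ lies in $\Omega'$.
\end{lem}
\begin{proof}
Write $\sigma(w)=w+1$, and suppose that $\infty$ is a limit point. Then the convex hull of the limit set contains points of arbitrarily large diameter $d$. The element $\sigma$ fixes the metric ball of radius $\log d$ around such a point. The hull modulo $\Gamma'$ is a graph of finite length. So conjugates of $\sigma$ fix arbitrarily large balls around one point $\eta$ of the hull. Since $N_\eta$ is finite, one of them fixes all these balls, which is absurd.
\end{proof}

Let $a\in\widetilde B$ be wild. Choose a coordinate $w$ such that $\infty\in\Omega'$ lies above $a$ and $I:=N_\infty$ has the form in Lemma \ref{standard} (1). We scale the coordinate $t$ on $\P^1/I$ so that $(x-a)t$ takes the value $1$ at $\infty$. Then $\P^1\to\P^1/I$ is the standard covering of type $(m_a,V_a)$, and we use the notation $E,\delta,\theta$ for it. The set $H:=\{\diam_w\geq\delta\}$ lies in $\Omega'$, because $\infty$ is its only point of type $1$.

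We shall use the following observation.
\begin{itemize}
\item[($\dagger$)] If a finite subgroup of $N$ meets $E$ nontrivially and has a nontrivial normal $p$-subgroup, then it lies in $I$.
\end{itemize}
Indeed, the fixed point of the normal $p$-subgroup is fixed by the whole group, so it is $\infty$.

\begin{lem}\label{image}
For a suitable $a'$, we have $\pi(H)=W_a$ and $\theta_a\circ\pi=\theta$ on $H$, and {\rm(A2)} holds.
\end{lem}
\begin{proof}
Let $\eta\neq\infty$ satisfy $\diam_w(\eta)>\delta$. The elements of $N_\eta$ which fix some metric ball around $\eta$ pointwise form a normal subgroup. This subgroup meets $E$ nontrivially. It is a $p$-group, since an axis contains no ball. So $N_\eta\subset I$ by ($\dagger$).

Suppose that $\gamma\in N$ and that also $\diam_w(\gamma\eta)>\delta$. Then $\gamma E_\eta\gamma^{-1}\subset N_{\gamma\eta}\subset I$, so $\gamma$ fixes $\infty$. Therefore the map $\psi\colon\Omega'/I\to\Omega$ is injective on $\{\theta>1\}$ and is a local isomorphism at each point of this set. In particular, it maps each path from $\infty$ to a point of $H/I=\{\theta\geq1\}$ isometrically onto a path from $a$.

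Choose $a'$ so that $[a,a']$ contains the image of $[\infty,0]\cap\{\theta\geq1\}$. Both $\theta$ and $\theta_a$ are described by (M), so $\theta_a\circ\psi=\theta$ on $H/I$. Thus $\pi(H)\subset W_a$.

Conversely, let $\xi\in W_a$. As $\pi(H)$ is compact and connected, it meets $[a,\xi]$ in a segment $[a,\xi']$. If $\xi'\neq\xi$, then $\theta_a(\xi')>1$, and $\psi$ is a local isomorphism at the point of $H/I$ above $\xi'$. A further piece of $[a,\xi]$ then lifts to $\{\theta>1\}$, a contradiction. So $\pi(H)=W_a$. Finally, (A2) follows from Lemma \ref{standard} (2).
\end{proof}

By Lemmas \ref{standard} (3), \ref{ordinary} and \ref{image}, we have
\begin{equation}\label{locus}
p\mid\#N_\eta\iff\pi(\eta)\in\textstyle\bigcup_aW_a.
\end{equation}

\begin{lem}
Conditions {\rm(A1)}, {\rm(A3)} and {\rm(A4)} hold for the full weight.
\end{lem}
\begin{proof}
Suppose $\pi(\eta)\in W_a\cap W_b$. Then $N_\eta$ contains two elements of order $p$ whose fixed points lie above $a$ and $b$ respectively. The Sylow $p$-subgroups of $N_\eta$ are conjugate, and each has a unique fixed point. So $a=b$. This proves (A1).

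For (A3), let $\eta\in H$ with $\diam_w(\eta)=\delta$. If $N_\eta\subset I$, then $\psi$ is a local isomorphism at the image of $\eta$. The weights are those of the standard covering, and $n=m$.

Otherwise, $N_\eta$ has no nontrivial normal $p$-subgroup, by ($\dagger$). In particular it is not a $p$-group, so $\eta$ lies on an axis. As $\delta\in|K^\times|$, the point $\eta$ has type $2$. The kernel of the action of $N_\eta$ on the residue line at $\eta$ is a $p$-group, hence trivial. So Theorem \ref{Dickson} (2) describes the action on the directions at $\eta$. The stabilizer of the direction towards $\infty$ contains $E_\eta$, so it is an inertia group of order $qm$. It lies in $I$ by ($\dagger$). Hence $q=\#E_\eta=q_a$, which proves (A3).

For (A4), let $\pi(\eta)$ lie outside $\widetilde B\cup\bigcup_aW_a$. By \eqref{locus}, the order of $N_\eta$ is prime to $p$. If $N_\eta\neq1$, then $\eta$ lies on an axis and has type $2$ or $3$. For type $3$, every element fixes both directions, and the weights are $(n,n)$. For type $2$, the group acts faithfully on the residue line, and Theorem \ref{Dickson} (1) applies.
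\end{proof}

\begin{lem}
Every direction not along the preimage of $\Sigma$ has full weight $1$.
\end{lem}
\begin{proof}
Let $T\subset Y$ be the image of the union of the axes. It is closed, being the image of the fixed loci of finitely many elements of $G$. Each end of an axis is a ramification point or a limit point, so $T$ lies in a finite graph.

Suppose $T\not\subset\Sigma$. Then there is a point $\xi\in T\setminus\Sigma$ with no point of $T$ beyond it, as seen from $\Sigma$. At $\xi$, exactly one direction has full weight $>1$, and it points towards $\Sigma$. This is excluded by (A2) and (A4). It is also excluded by (A3), where the direction towards $\Sigma$ is the one towards $a$, and $m>1$ forces $n>1$.
\end{proof}

Hence $e_\varphi$ is admissible. This completes the proofs of Theorems \ref{main} and \ref{general}.

\section{Proof of Corollaries \ref{pgroup} and \ref{cyclic}}\label{cors}

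If $m_a=1$, then $\theta_a=\Lambda_a|x-a|^{-2}\diam_x$. If also $m_b=1$, the product $\theta_a\theta_b$ has the constant value $\Lambda_a\Lambda_b/|a-b|^2$ between $a$ and $b$. The maximum of $\theta_a$ on a line $[b,b']$ is $\Lambda_a|t_a(b)-t_a(b')|$. Therefore
\begin{align}
W_a\cap W_b=\emptyset&\iff\Lambda_a\Lambda_b<|a-b|^2,\label{WW}\\
W_a\cap[b,b']=\emptyset&\iff\Lambda_a|b-b'|<|a-b|\,|a-b'|,\label{WL}\\
[b,b']\cap[c,c']=\emptyset&\iff|b-b'|\,|c-c'|<|b-c|\,|b'-c'|.\label{LL}
\end{align}
For the last equivalence, move $b,b'$ to $0,\infty$.

If $G$ is a $p$-group, then $e_\varphi=1$ and all $m_a$ are $1$. Admissibility reduces to (A1). So \eqref{WW} gives Corollary \ref{pgroup}.

Now let $G$ be abelian, with prime-to-$p$ part $G'$, and assume (i). The tame inertia acts faithfully on $V_a$ at a wild point, so $m_a=1$ there. Fix a compatible system of roots of unity, and let $g_b\in G'$ be the resulting generator of the tame inertia group at $b$. Label each direction by the sum of the $g_b$ over the branch points in that direction. By Kummer theory, the weight of a direction is the order of its label. At a point outside $B$, the labels add up to $0$.

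So such a point never has exactly one nonzero label, and (A3) can hold only with $n=m=1$. If there are three nonzero labels, the order of each divides the least common multiple of the other two orders. Among the triples in \eqref{tamelist}, this leaves only $(2,2,2)$. Let $T$ be the union of the closed edges with nonzero labels. By Theorem \ref{main}, a weakly ramified abelian covering is a Mumford curve if and only if:
\begin{itemize}
\item at each point of $T\setminus B$, there are either two nonzero labels, or three, all of order $2$;
\item the $W_a$ are disjoint from each other and from $T$.
\end{itemize}

Let $G$ be cyclic. Its wild inertia groups generate its Sylow $p$-subgroup, so (i) forces $\nu\leq1$. For $\nu=1$, condition (i) says that $f$ can be taken to be $\sum_i\lambda_i/(x-a_i)$. Three elements of order $2$ in a cyclic group do not add up to $0$. So the first condition says that $T$ is a disjoint union of lines $[b,b']$ with $g_b+g_{b'}=0$. Conversely, if the $b_j$ are paired in this way with disjoint lines, then $T$ is the union of these lines. Corollary \ref{cyclic} now follows from \eqref{WW}--\eqref{LL}.

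\section{Proof of Theorem \ref{field}}\label{descent}

Let $K$ be the completed algebraic closure of $K_0$, and let $\mathcal G$ be the absolute Galois group of $K_0$. By Corollary \ref{pgroup}, we may assume that the inequalities hold and that $X_K$ is a Mumford curve.

We recall that $X$ is then a Mumford curve over $K_0$ if and only if $\mathcal G$ acts trivially on the topological homology $H_1(X_K,\Z)$. Necessity is clear. If the action is trivial, inertia acts unipotently on the $\ell$-adic Tate module of the Jacobian. So $X$ has stable reduction over $K_0$ by \cite[Expos\'e IX]{SGA} and \cite{DM}. All vertices of the dual graph have valence $\geq3$, so an automorphism acting trivially on its homology is the identity. Hence the reduction is split degenerate, and \cite{Mum} applies.

By \eqref{locus}, the graph $\varphi^{-1}(\Sigma)$ consists of one copy of each $W_{a_i}\cap\Sigma$ and $p$ copies of each component $J$ of $\Sigma\setminus\bigcup_iW_{a_i}$. Each $J$ has at least two boundary points. The first Betti number of this graph is
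$$(p-1)\sum_J(\#\partial J-1)=(p-1)(r-1),$$
which is the genus. So the graph carries $H_1(X_K,\Z)$.

The group $\mathcal G$ fixes $\Sigma$ pointwise. It permutes the copies of $J$ through a character $\chi_J\colon\mathcal G\to\F_p$. If $\chi_J(\sigma)\neq0$, then $\sigma$ moves the cycle formed by two lifts of a path across $J$. So the action on homology is trivial if and only if all $\chi_J$ vanish.

Let $\xi_i$ be the point with centre $a_i$ and radius $d$ slightly larger than $|\lambda_i|$. At $\xi_i$ we have $|\lambda_i/(x-a_i)|<1$ and, for $j\neq i$,
$$\Bigl|\frac{\lambda_j}{x-a_j}-\frac{\lambda_j}{a_i-a_j}\Bigr|\leq\frac{|\lambda_j|\,d}{|a_i-a_j|^2}<1.$$
So the points above $\xi_i$ correspond $\mathcal G$-equivariantly to the roots of $\wp(y)=c_i$. Thus, if $\xi_i\in J$, then $\chi_J=0$ if and only if $c_i\in\wp(K_0)$.

Every $J$ contains some $\xi_i$. Indeed, at most one boundary point of $J$ separates $J$ from $\infty$. Any other boundary point lies on some $[a_i,\infty]$, with $\theta_{a_i}=1$ there and with $J$ in the direction of $\infty$. Conversely, if $\xi_i$ lies in no $J$, then $|\lambda_i|\geq|a_i-a_j|$ for all $j$. The inequalities then give $|c_i|<1$, so $c_i\in\wp(K_0)$. This proves Theorem \ref{field}.

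\section{An example concerning condition (iii)}\label{example}

\begin{prop}
Let $p=2$. There is a Galois covering $\varphi\colon X\to\P^1$ with inertia groups of order $2$ and $e_\varphi=1$ which satisfies {\rm(i)} and {\rm(ii)}, but for which $X$ is not a Mumford curve.
\end{prop}
\begin{proof}
Take $\epsilon\in K$ with $0<|\epsilon|<1$, and put $\Pi=|\epsilon|^{-2}$. Let $D$ be the elliptic curve $w^2+\epsilon xw+w=x^3$. The double covering $D'\to D$ given by $\wp(v)=x/\epsilon^2$ is \'etale, because
$$\frac x{\epsilon^2}=\wp\Bigl(\frac w{\epsilon x+1}\Bigr)+\frac x{\epsilon^2(\epsilon x+1)^2}.$$
Let $D\to\P^1$ be the projection, of degree $3$, from a general point $(x_0,w_0)\in\overline{\F}_2^{\,2}$. Let $Z\to\P^1$ be the Galois closure of $D'\to\P^1$.

On the reduction $w^2+w=x^3$, the projection ramifies where $w^2=x_0x^2+w_0$. This gives three affine points, each with index $2$ and different exponent $2$. Above the residue disc of each of the three branch points, $D$ consists of a trivial sheet and a disc of degree $2$.

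The involution $\sigma$ of the latter disc has two fixed points counted with multiplicity, hence a single wild one. If $s$ is a coordinate centred there, then $c=1/s+\sigma(1/s)$ is an invariant unit of absolute value $1$. With $y=1/(cs)$, the double covering becomes
$$\{|y|>1\}\to\{|z|>1\},\qquad z=y^2+y.$$

Since $dx$ has no zeros on the reduction, we have $x=\sum_{n\geq0}x_ny^{-n}$ with $|x_n|\leq|x_1|=1$. So on $|y|>\Pi^{1/5}$, the function $x/\epsilon^2$ is congruent modulo $\wp$ to $\alpha_1/y+\alpha_3/y^3$, where $|\alpha_3|\leq|\alpha_1|=\Pi$. By the Newton polygon, the equation
$$\tau^8+\alpha_3^{1/4}\tau^2+\alpha_3^{3/8}\tau^{-1}=\alpha_1$$
has a root with $|\tau|^8=\Pi$. Put $\alpha=\tau^8$ and $h=(\alpha_3/\alpha)^{1/2}$, so that $|h|\leq1$. On the same region,
$$\frac\alpha{y+h}\equiv\frac{\alpha+(\alpha h)^{1/2}+(\alpha h^3)^{1/4}}y+\frac{\alpha h^2}{y^3}=\frac{\alpha_1}y+\frac{\alpha_3}{y^3}\pmod\wp.$$
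After translating $y$ and $z$, we may therefore assume that $x/\epsilon^2\equiv\alpha/y$ there.

The trace to $\P^1$ of the class of $D'$ is \'etale, hence trivial. So the class on the trivial sheet is $\alpha/y+\alpha/(y+1)=\alpha/z$. It follows that, over $A:=\{\Pi^{2/5}<|z|<\Pi^{3/5}\}$, the components of $Z$ are those of the covering defined by the Galois extension
$$L=K\bigl(y,\ \wp^{-1}(\alpha/y),\ \wp^{-1}(\alpha/(y+1))\bigr)\supset K(z).$$
The field $L$ contains an element $y'$ with $\wp(y')=\alpha/z$, and
$$\wp\bigl((y+1)(y'+1)\bigr)=\alpha/y+\alpha/y'+\alpha.$$
So $L$ contains $\wp^{-1}(\alpha/y')$. Hence $L$ is isomorphic to its pullback under the involution $z\mapsto\alpha/z$, which reverses $A$.

Remove from $\P^1$ the three discs $|z|\geq\Pi^{3/5}$. Glue two copies of the rest along the three annuli $A$ by these involutions. The result is a proper curve $Y$, and it is a Mumford curve of genus $2$. By Lemma \ref{glue}, the two copies of $Z$ give an \'etale Galois covering $X'\to Y$.

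Over each residue disc, the components of $D'\to\P^1$ are towers of coverings of degree $\leq2$. So the decomposition groups of $X'\to Y$ are $2$-groups, except at the two Gauss points. The residue curves above those points dominate the reduction of $D$. So $X'$ is not a Mumford curve.

Let $Y\to\P^1$ be the hyperelliptic covering, and let $\varphi\colon X\to\P^1$ be the Galois closure of $X'\to Y\to\P^1$. All but finitely many of its decomposition groups are $2$-groups, so $e_\varphi=1$. As $X\to Y$ is \'etale, $\varphi$ has the same completions as $Y\to\P^1$. By Theorem \ref{main} for $Y\to\P^1$, it satisfies (i) and (ii). But $X$ covers $X'$, so it is not a Mumford curve.
\end{proof}

\end{document}
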